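# A DIRECT PROOF OF THE ALGEBRAIC MODEL FOR RATIONAL COFREE $G$-SPECTRA

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the theorem of Pol and Williamson that, for any compact Lie group $G$, rational cofree $G$-spectra are symmetric monoidally Quillen equivalent to $L$-complete dg-modules over a skewed group ring. The proof uses three Quillen equivalences, two of which follow from one lemma and a Koszul computation. An explicit Eilenberg–Mac Lane functor passes between spectra and chain complexes in a single step.

## Contents

1. Introduction

**Part 1. Two tools**

2. Localization at a homology theory
3. An Eilenberg–Mac Lane functor

**Part 2. Rational cofree $G$-spectra**

4. Completions in algebra
5. The category of rational cofree $G$-spectra
6. The symmetric monoidal equivalence

## 1. INTRODUCTION

In this paper we simplify the construction of the algebraic model for rational cofree $G$-spectra. We start with the statement and an informal account of the argument.

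**Rational cofree $G$-spectra.** Let $G$ be a compact Lie group with identity component $N$ and component group $W$. Put $R=H^*(BN;\mathbb Q)$, with its $W$-action, and let $I$ be its augmentation ideal. The following is the main result of Pol–Williamson [15, 8.4, 9.6].

**Theorem** (6.1). *There is a zig-zag of symmetric monoidal Quillen equivalences*
$$L_{EG_+}\mathrm{Sp}_G\simeq_Q \mathrm{Mod}^\wedge_{R[W]}$$
*between rational cofree $G$-spectra and $L_0^I$-complete dg-modules over the skewed group ring $R[W]$.*

**The method.** The whole zig-zag consists of the left Quillen functors
$$L_{EG_+}\mathrm{Sp}_G\longrightarrow \mathrm{Mod}_D\longleftarrow L_\Phi\mathrm{Mod}_A\longrightarrow \mathrm{Mod}^\wedge_{R[W]}.$$
Here $D=F(EG_+,H\mathbb Q)$ is a fibrant model of the unit, so the first arrow is formal. The ring spectrum $A$ is the free commutative one on the generators of $R$, and $\Phi$ is Koszul homology.

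For each of the other two arrows, the only real point is that the right adjoint followed by $\Phi$ preserves sums and detects zero objects. In topology this composite turns out to be non-equivariant homotopy. In algebra it is ordinary Koszul homology, and Nakayama's lemma applies. Neither computation involves $W$, so disconnected groups need no separate argument.

**Contribution of this paper and related work.** The proof in [15] builds on Greenlees–Shipley's model for free $G$-spectra [5]. It uses a generation theorem for $DEG_+$-modules, an auxiliary localization at the subgroups of $N$, and skewed model categories. It also uses Shipley's zig-zag [19], lifted to modules over commutative algebras (see [20]), and the comparison of derived completion with local homology. For connected $G$, Mathew–Naumann–Noel [14, 7.39] and Heard [6] give $\infty$-categorical treatments based on unipotence. These do not produce Quillen equivalences, and Heard quotes the comparison with $L$-complete modules.

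We use none of these results. Apart from general facts about model categories and spectra, we quote only that $R$ is polynomial and that $L$-complete modules form a reflective abelian subcategory.

Several ideas are borrowed. Passing to $D$-modules, taking $N$-fixed points and obtaining formality from freeness all come from [5, 15]. Lemma 2.1 is a variant of the Cellularization and Left Localization Principles [4, 15], and is close to the unipotence criterion of [14]. Lemma 5.2 is a case of the Eilenberg–Moore theorem, proved by the usual connectivity argument. The model structure of Lemma 4.1 is due to Rezk and to [15]. A right Quillen Eilenberg–Mac Lane functor to non-symmetric spectra appears in [18, Appendix B], and the device of permuting $n$ factors in level $n$ has relatives in [11, 16]. We do not know a reference for Proposition 3.2 itself.

**Outline of the paper.** Part 1 contains the two general tools. In Part 2 we carry out the algebraic and topological computations, and then assemble the equivalence.

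**Conventions.** Gradings are homological, and we use the same letter for a Quillen functor and its derived functor. As in [15], a Quillen adjunction $F\dashv U$ is *symmetric monoidal* if $U$ is lax symmetric monoidal and the induced maps $F(X\otimes Y)\to FX\otimes FY$, for cofibrant $X$ and $Y$, and $F(Q\mathbb 1)\to\mathbb 1$ are weak equivalences. The derived functor $F$ is then tensor-triangulated. We write $\mathcal C[W]$ for the category of $W$-objects in $\mathcal C$, with the diagonal tensor product and with weak equivalences and fibrations created in $\mathcal C$.

# Part 1. Two tools

## 2. LOCALIZATION AT A HOMOLOGY THEORY

A *homology theory* on a stable model category $\mathcal B$ is a sum-preserving homological functor $\Phi$ from $h\mathcal B$ to graded abelian groups. We write $L_\Phi\mathcal B$ for the model structure with the same cofibrations and with the $\Phi$-isomorphisms as weak equivalences.

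**Lemma 2.1.** *Let $F:\mathcal B\rightleftarrows\mathcal C:U$ be a Quillen adjunction of stable model categories. Let $P$ be a compact generator of $h\mathcal B$, and let $\Phi$ be a homology theory for which $L_\Phi\mathcal B$ exists. Suppose that:*

(i) *$\Phi U$ preserves sums and detects zero objects of $h\mathcal C$;*

(ii) *the derived unit $\eta_P\colon P\to UFP$ is a $\Phi$-isomorphism.*

*Then $F:L_\Phi\mathcal B\rightleftarrows\mathcal C:U$ is a Quillen equivalence. It is symmetric monoidal if the original adjunction is and $L_\Phi\mathcal B$ is a monoidal model category.*

*Proof.* The map $\Phi\eta\colon\Phi\to\Phi UF$ of homology theories is an isomorphism on $P$, and hence on all objects. By (i), $\Phi U$ detects isomorphisms. So $F$ takes $\Phi$-isomorphisms between cofibrant objects to weak equivalences, and therefore remains left Quillen on $L_\Phi\mathcal B$ [7, 3.3.18].

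Let $X$ be cofibrant and $Y$ fibrant. A map $g\colon FX\to Y$ is a weak equivalence if and only if $\Phi Ug$ is invertible. This holds if and only if the adjoint $Ug\circ\eta_X$ is a $\Phi$-isomorphism, which is the definition of a Quillen equivalence. The last claim holds because the cofibrant objects are unchanged. □

**Remark 2.2.** Although we do not need it, the same reasoning proves the Left Localization Principle [15, 3.13(1)]. There $F\dashv U$ is symmetric monoidal and the two categories are compactly generated by $\mathcal K$ and $F\mathcal K$. One assumes that $\eta$ is an $E$-equivalence on $\mathcal K$ and that $U$ takes $FE$-equivalences to $E$-equivalences.

Compactness of $F\mathcal K$ makes $U$ preserve sums, so $\eta$ is always an $E$-equivalence. Being monoidal, $F$ takes $E$-equivalences to $FE$-equivalences. By a triangle identity the counit is then an $FE$-equivalence on $F\mathcal K$, and hence everywhere. So $F$ and $U$ descend to inverse equivalences between the localizations.

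## 3. AN EILENBERG–MAC LANE FUNCTOR

Let $\mathrm{Ch}$ be the category of rational chain complexes, with injections as cofibrations and surjections as fibrations. Let $\mathrm{Sp}^\Sigma$ be the category of symmetric spectra of simplicial sets [9], with the *positive* stable model structure [13, §14]. Its acyclic fibrations are the maps which are acyclic Kan fibrations in positive levels. Its fibrant objects are the positive $\Omega$-spectra, and the fibrations between these are the positive level fibrations.

We write $\mathrm{Fr}_n$ for the left adjoint of evaluation at level $n$. Thus $\mathrm{Fr}_1S^1\to\mathbb S$ is a cofibrant replacement.

**Definition 3.1.** Let $J^k=\Sigma^{-1}C_*(\Delta^k;\mathbb Q)$ be the desuspended normalized chains. For $C\in\mathrm{Ch}$, define a simplicial set, based at zero, by
$$\mathbb H(C)_n=\mathrm{Hom}_{\mathrm{Ch}}\big((J^\bullet)^{\otimes n},C\big).$$
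The group $\Sigma_n$ permutes the tensor factors, with the usual signs.

Tensoring chain maps gives associative, unital and symmetric pairings
$$\mathbb H(C)_m\wedge\mathbb H(C')_n\to\mathbb H(C\otimes C')_{m+n}.$$
So $\mathbb H$ is a lax symmetric monoidal functor to symmetric sequences.

The map $u\colon J^1\to\mathbb Q$ sending the edge to $1$ vanishes on vertices, so it defines a map $S^1\to\mathbb H(\mathbb Q)_1$. The sphere spectrum is the free commutative monoid in symmetric sequences on $S^1$ in level one, so we obtain a map of commutative monoids $\mathbb S\to\mathbb H(\mathbb Q)$. Hence $\mathbb H$ is a lax symmetric monoidal functor $\mathrm{Ch}\to\mathrm{Sp}^\Sigma$. It preserves limits and filtered colimits, so it has a left adjoint $\Theta$.

**Proposition 3.2.** *The adjunction $\Theta:\mathrm{Sp}^\Sigma\rightleftarrows\mathrm{Ch}:\mathbb H$ is a symmetric monoidal Quillen adjunction. There is a natural multiplicative isomorphism $\pi_*\mathbb H(C)\cong H_*C$.*

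*Proof.* Fix $n\geq1$. The left adjoint $\Theta_n=\Theta\,\mathrm{Fr}_n$ of $\mathbb H(-)_n$ sends $\Delta^k_+$ to $(J^k)^{\otimes n}$. This complex has a basis of $n$-tuples of non-empty subsets of $[k]$, and each tuple comes from a unique smallest face, namely its union. So $\Theta_n(\partial\Delta^k_+)$ is the subcomplex spanned by the tuples whose union is not $[k]$. Also, all cosimplicial structure maps are quasi-isomorphisms. Thus $(J^\bullet)^{\otimes n}$ is a cosimplicial frame on $\Sigma^{-n}\mathbb Q$, and so $\Theta_n$ is left Quillen [8, §5.4].

The structure map $\mathbb H(C)_n\to\Omega\mathbb H(C)_{n+1}$ is conjugate to a transformation $\Theta_{n+1}(S^1\wedge-)\to\Theta_n$ of left Quillen functors on based simplicial sets. It is therefore a weak equivalence for all $C$ provided that
$$\Theta_{n+1}(S^1)\to\Theta_n(S^0)=\Sigma^{-n}\mathbb Q$$
is a quasi-isomorphism. Up to a shift, the source is the cellular chain complex of the $(n+1)$-cube relative to two opposite corners. Its homology is one-dimensional, spanned by a monotone edge path between these corners. The map is $u\otimes\epsilon^{\otimes n}$, where $\epsilon\colon J^1\to J^0$ is the codegeneracy. It takes the value $\pm1$ on the path, because exactly one edge of the path is parallel to the first axis.

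Hence $\mathbb H$ takes values in positive $\Omega$-spectra, and it preserves acyclic fibrations and fibrations between fibrant objects. This suffices for it to be right Quillen [2, A.2].

The unit comparison $\Theta(\mathrm{Fr}_1S^1)\to\mathbb Q$ is the isomorphism induced by $u$. For $X=Y=\mathrm{Fr}_1S^0$, the map $\Theta(X\wedge Y)\to\Theta X\otimes\Theta Y$ is the identity of $J^0\otimes J^0$. On homotopy categories both sides are exact and preserve sums in each variable, and $\mathrm{Fr}_1S^0$ is a generator. So the map is a quasi-isomorphism for all cofibrant $X$ and $Y$. The last claim follows from the derived adjunction. □

# Part 2. Rational cofree $G$-spectra

The group $W$ acts on $EG/N\simeq BN$, and hence on $R$. By Borel's theorem, $R$ is polynomial on finitely many generators, which lie in negative even degrees in our grading. Choose a $W$-invariant graded complement $V$ to $I^2$ in $I$, and a homogeneous basis $x_1,\dots,x_r$ of $V$. Then
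$$R=\mathrm{Sym}(V)=\mathbb Q[x_1,\dots,x_r].$$
If the $x_i$ act on a commutative ring (spectrum) $B$, we write
$$K_B=B/x_1\otimes_B\cdots\otimes_BB/x_r$$
for the Koszul object, where $B/x_i$ is the cofibre. We only form these objects after forgetting the $W$-action.

## 4. COMPLETIONS IN ALGEBRA

The graded $I$-adic completion of a free module $R\otimes U$ is the module $U[[x]]$ of homogeneous power series in $x_1,\dots,x_r$ with coefficients in $U$. For a free presentation $P_1\to P_0\to M$, one sets $L_0^IM=\mathrm{coker}(P_1^\wedge\to P_0^\wedge)$. We call $M$ *complete* if $M\to L_0^IM$ is an isomorphism. Complete modules are closed under kernels and cokernels, and $L_0^I$ is left adjoint to their inclusion into all modules; see [3, 4.1] and [10, A.6].

Let $\mathrm{Mod}^\wedge_{R[W]}$ be the category of dg-$R$-modules with a semilinear $W$-action whose underlying graded $R$-module is complete. If $M'$ is complete, then so is $\mathrm{Hom}_R(M,M')$, since it is the kernel of a map between products of shifts of $M'$. Hence the category is closed symmetric monoidal under $L_0^I(-\otimes_R-)$, and $L_0^I$ is strong symmetric monoidal. So too is the free functor
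$$T\colon\mathrm{Ch}[W]\to\mathrm{Mod}^\wedge_{R[W]},\qquad TC=L_0^I(R\otimes C).$$

**Lemma 4.1.** *The category $\mathrm{Mod}^\wedge_{R[W]}$ is a locally presentable, stable, symmetric monoidal model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections.*

*Proof.* The functor $U\mapsto U[[x]]$ commutes with $\aleph_1$-filtered colimits. So does $L_0^I$, by the presentation $R\otimes R\otimes M\to R\otimes M\to M$. This gives local presentability.

By [7, 11.3.2], the model structure lifts along $T$ provided that relative cell complexes on the images of the generating acyclic cofibrations are quasi-isomorphisms. Such a map has the form $M\to M\oplus TC$ with $C$ contractible, and then $TC$ is contractible.

The pushout-product axiom can be checked on generators, where it is inherited from $\mathrm{Ch}[W]$. By Maschke's theorem all objects of $\mathrm{Ch}[W]$ are cofibrant, so the unit $R=T\mathbb Q$ is cofibrant. Stability holds since the loop functor is the shift. □

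**Lemma 4.2.** *The functor $M\mapsto H_*(K_R\otimes_RM)$ on $h\mathrm{Mod}^\wedge_{R[W]}$ preserves sums and detects zero objects.*

*Proof.* The underlying graded module of a cell object has the form $U[[x]]$, on which $x_1,\dots,x_r$ is a regular sequence. So $K_R\otimes_RM\to M/IM$ is a quasi-isomorphism for all cofibrant $M$. The functor $M\mapsto M/IM$ is left adjoint to the inclusion of the modules killed by $I$, which are complete. It therefore preserves coproducts, and the first claim follows.

For the second claim we use Nakayama's lemma: a complete graded module $M$ with $M=IM$ is zero. Indeed, in a free presentation the map $P_1\to P_0/IP_0$ is onto, so $P_1^\wedge\to P_0^\wedge$ is onto by successive approximation.

Now let $M$ be a complete dg-module and suppose that the cone of $x_i$ on $M$ is acyclic. Then $x_i$ acts invertibly on the complete module $H_*M$, so $H_*M=0$. Cones of maps between complete dg-modules are complete, so we may remove the $r$ factors of $K_R$ one at a time. □

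## 5. THE CATEGORY OF RATIONAL COFREE $G$-SPECTRA

Let $\mathrm{Sp}_G$ be the category of orthogonal $G$-spectra with the rational stable model structure. We regard its objects as orthogonal spectra with a $G$-action [12, V.1]. The localization $L_{EG_+}\mathrm{Sp}_G$ is cofibrantly generated and has the usual cofibrations [12, IV.6]. Its weak equivalences are the non-equivariant rational equivalences, and its fibrant objects are the rational cofree $\Omega$-$G$-spectra.

Let $H\mathbb Q$ be the commutative orthogonal ring spectrum with $n$th space $\widetilde{\mathbb Q}[S^n]$. It is an $\Omega$-spectrum, so $D=F(EG_+,H\mathbb Q)$ is a fibrant commutative monoid in $L_{EG_+}\mathrm{Sp}_G$. We have $\pi_*^ND=R$, and the unit $\mathbb S\to D$ is a weak equivalence.

**Lemma 5.1.** *The category $\mathrm{Mod}_D$ is a symmetric monoidal model category, with weak equivalences and fibrations created in $L_{EG_+}\mathrm{Sp}_G$. The functor $D\wedge-\colon L_{EG_+}\mathrm{Sp}_G\to\mathrm{Mod}_D$ is a symmetric monoidal left Quillen equivalence.*

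*Proof.* Smashing with a cofibrant $G$-spectrum preserves stable equivalences [12, III.7.3]. So if $j$ is an acyclic cofibration of $L_{EG_+}\mathrm{Sp}_G$ and $X$ is arbitrary, then $X\wedge j$ is an $h$-cofibration whose cofibre is non-equivariantly rationally trivial. This gives the pushout-product and monoid axioms, under which modules over a commutative monoid form a monoidal model category [17, 4.1].

The functor $D\wedge-$ is strong symmetric monoidal, and its right adjoint creates weak equivalences. The unit $X\to D\wedge X$ is a weak equivalence for cofibrant $X$, so the adjunction is a Quillen equivalence. □

The next lemma is the only place where we use equivariant topology.

**Lemma 5.2.** *Suppose that $G=N$ is connected. For $X\in h\mathrm{Mod}_D$ there is a natural isomorphism*
$$[D,K_D\otimes_DX]_*\cong\pi_*X\otimes\mathbb Q,$$
*where $\pi_*$ denotes non-equivariant homotopy.*

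*Proof.* The commutative $D$-algebra $D'=F(N_+,D)$ has $[D,D']_*=\mathbb Q$, concentrated in degree zero. So its unit extends over each $D/x_i$, and multiplying these extensions gives a map $f\colon K_D\to D'$ under $D$. Since the $x_i$ form a regular sequence, $[D,K_D]_*=R/I=\mathbb Q$. Hence $f$ induces an isomorphism on $[D,-]_*$.

Let $C$ be a fibrant model for the cofibre of $f$, so that $\pi_*^NC=0$. Non-equivariantly, $K_D$ and $D'$ have finite-dimensional homotopy, and so does $C$. Suppose that $\pi_*C\neq0$, and let $n$ be its top degree. As $BN$ is simply connected, we may build $EN$ from $N$ by attaching free cells of dimension at least two. Therefore
$$\pi_n^NC=[\Sigma^nEN_+,C]^N\cong[\Sigma^nN_+,C]^N=\pi_nC\neq0,$$
a contradiction. So $f$ is an equivalence.

Finally, take $X$ to be fibrant. The natural map $D'\otimes_DX\to F(N_+,X)$ is a non-equivariant equivalence, because $N$ is a finite complex. Thus $[D,K_D\otimes_DX]_*\cong\pi_*^NF(N_+,X)=\pi_*X$. □

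## 6. THE SYMMETRIC MONOIDAL EQUIVALENCE

We now construct the middle term of the zig-zag and the two functors out of it.

**Step 1. The ring $A$.** Geometric realization, prolongation to orthogonal spectra [13] and inflation along $G\to W$ compose to a strong symmetric monoidal functor
$$\iota\colon\mathrm{Sp}^\Sigma[W]\to L_{EG_+}\mathrm{Sp}_G.$$
It is left Quillen, since it sends a generating (acyclic) cofibration $W_+\wedge j$ to the smash product of $G/N_+$ with an (acyclic) cofibration of orthogonal spectra. Its right adjoint $(-)^N$ takes levelwise fixed points. Thus $D^N$ and $\mathbb H(R)$ are fibrant commutative monoids in $\mathrm{Sp}^\Sigma[W]$, both with homotopy ring $R$.

Let $Z$ be a cofibrant replacement of $\mathbb H(V)$ in $\mathrm{Sp}^\Sigma[W]$, and put
$$A=\bigvee_{n\geq0}Z^{\wedge n}/\Sigma_n.$$
For a positive cofibrant spectrum, these orbits are equivalent to the homotopy orbits [13, 15.5]. So $\pi_*A\otimes\mathbb Q=\mathrm{Sym}(V)=R$, and the $x_i\in V=\pi_*Z$ lie in $\pi_*A$.

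If $Y\in\mathrm{Sp}^\Sigma[W]$ has rational homotopy groups, then $[X,Y]\cong\mathrm{Hom}_W(\pi_*X,\pi_*Y)$. Indeed, by Maschke's theorem both sides are cohomology theories in $X$, and they agree on $W_+$. The inclusion $V\subseteq R$ is therefore realized by $W$-maps from $Z$ to $D^N$ and to $\mathbb H(R)$. These extend to maps of commutative monoids
$$D^N\longleftarrow A\longrightarrow\mathbb H(R)\tag{1}$$
which induce the identity of $R$ on rational homotopy.

**Step 2. The localization.** Let $\mathrm{Mod}_A$ be the category of $A$-modules in $\mathrm{Sp}^\Sigma[W]$. Symmetric spectra satisfy the monoid axiom, and smashing with a cofibrant module preserves stable equivalences [9, §5.4]. So $\mathrm{Mod}_A$ is a combinatorial, stable, symmetric monoidal model category [17, 4.1]. It has the compact generator $P=A\wedge W_+\wedge\mathrm{Fr}_1S^1$. Define a homology theory by forgetting the $W$-action and taking the derived smash product:
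$$\Phi(X)=\pi_*(K_A\otimes_AX)\otimes\mathbb Q.$$

The functor $\Phi$ commutes with filtered colimits and takes cofibrations to long exact sequences. So the class of $\Phi$-isomorphisms is accessible, and the cofibrations in it are closed under pushout and transfinite composition. The class also contains the weak equivalences and satisfies two-out-of-three. These are the hypotheses of Smith's theorem [1, 1.7], so $L_\Phi\mathrm{Mod}_A$ exists. It is a monoidal model category, since the cofibre of a pushout-product is the smash product of the cofibres and the $\Phi$-acyclic objects form a tensor ideal.

**Step 3. The two adjunctions.** The first map in (1) is adjoint to a ring map $\iota A\to D$. It gives a Quillen adjunction
$$F_t:\mathrm{Mod}_A\rightleftarrows\mathrm{Mod}_D:U_t,\qquad F_tX=D\wedge_{\iota A}\iota X,\quad U_tY=Y^N.$$
Let $Q\mathbb S\to\mathbb S$ be a cofibrant replacement in $\mathrm{Sp}^\Sigma[W]$, so that $A\wedge Q\mathbb S$ is a cofibrant replacement of $A$. The functor $F_t$ is strong symmetric monoidal and $D\wedge\iota Q\mathbb S\to D$ is a weak equivalence. So the adjunction is symmetric monoidal.

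Applying $\mathbb H$ and restricting along the second map in (1) gives a lax symmetric monoidal functor $U_a$. It preserves limits and $\aleph_1$-filtered colimits, so it has a left adjoint:
$$F_a:\mathrm{Mod}_A\rightleftarrows\mathrm{Mod}^\wedge_{R[W]}:U_a.$$
This is a Quillen adjunction by Proposition 3.2.

Comparing right adjoints shows that $F_a(A\wedge X)=T\Theta X$, compatibly with the oplax monoidal structures. The functor $T$ preserves quasi-isomorphisms, since all objects of $\mathrm{Ch}[W]$ are cofibrant. So by Proposition 3.2 the unit condition holds, and the oplax structure map is a weak equivalence on the pair $(P,P)$. As $P$ generates, it is a weak equivalence on all pairs of cofibrant objects. Thus this adjunction is also symmetric monoidal.

We can now prove the main result.

**Theorem 6.1.** *Let $G$ be a compact Lie group with identity component $N$ and component group $W$. Let $I$ be the augmentation ideal of $R=H^*(BN;\mathbb Q)$. Then*
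$$L_{EG_+}\mathrm{Sp}_G\xrightarrow{\ D\wedge-\ }\mathrm{Mod}_D\xleftarrow{\ F_t\ }L_\Phi\mathrm{Mod}_A\xrightarrow{\ F_a\ }\mathrm{Mod}^\wedge_{R[W]}$$
*are symmetric monoidal left Quillen equivalences. In particular, the homotopy category of rational cofree $G$-spectra is tensor-triangulated equivalent to the derived category of $L_0^I$-complete dg-$R[W]$-modules.*

*Proof.* The first arrow is Lemma 5.1. For the other two we verify the hypotheses of Lemma 2.1.

For (i), we first compute $\Phi U_t$ and $\Phi U_a$. Keep $A$, $D$ and the maps (1), but restrict from $G$ to $N$ and forget the $W$-actions. Step 3 applies equally in this setting. The right adjoints commute with the forgetful functors, which preserve fibrant objects and weak equivalences. Since $\Phi$ ignores the $W$-action, we may therefore compute with the restricted adjunctions.

For either of these, the projection map
$$X\otimes_AUY\to U(FX\otimes Y)$$
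is an isomorphism in the homotopy category when $X=A$. By exactness it is an isomorphism when $X=K_A$. Moreover $F$ is tensor-triangulated and sends $x_i$ to $x_i$, so $F_tK_A\simeq K_D$ and $F_aK_A\simeq K_R$. Using Lemma 5.2 and Proposition 3.2, we obtain natural isomorphisms
$$\Phi U_tY\cong[D,K_D\otimes_DY]_*\cong\pi_*Y\otimes\mathbb Q,\qquad \Phi U_aM\cong H_*(K_R\otimes_RM).$$
The first functor preserves sums, and it detects zero objects by the definition of the weak equivalences in $\mathrm{Mod}_D$. The second has both properties by Lemma 4.2.

For (ii), we have $F_tP\simeq D\wedge W_+\simeq F(W_+,D)$ and $F_aP\cong R\otimes\mathbb Q[W]$, and the right-hand objects are fibrant. So the derived units at $P$ are the maps
$$A\wedge W_+\to\prod_WD^N\qquad\text{and}\qquad A\wedge W_+\to\prod_W\mathbb H(R)$$
induced by (1). These are rational equivalences, and hence $\Phi$-isomorphisms. □
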